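\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{example}{Example}
\newenvironment{proof}{\medskip\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\sf E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}

\title{Gram Matrices of Eigenfunctions and the Uniqueness of Graph Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes and Lov\'asz proved that two bounded symmetric
measurable functions with the same homomorphism densities are
pull-backs of a common function, and that they are isomorphic if they
are twin-free and defined on Lebesgue spaces. We give a short proof
of both statements in their original generality.

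The densities of subdivided graphs determine the distribution of the
Gram matrices of the eigenfunctions, evaluated at independent random
points. By the law of large numbers, this determines the joint
distribution of the eigenfunctions up to a change of basis in each
eigenspace. The spectral expansion then supplies the common function.
Only textbook analysis and probability are used.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a bounded symmetric measurable function of two variables
on a probability space $(\Omega,\cA,\pi)$. The {\it homomorphism
density} of a finite simple graph $F$ in $W$ is
\begin{equation}\label{eq:density}
t(F,W)=\int_{\Omega^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)
\prod_{i\in V(F)}d\pi(x_i).
\end{equation}
By a theorem of Lov\'asz and Szegedy \cite{LSz}, the limiting
densities of any convergent sequence of dense graphs have this form.
Borgs, Chayes and Lov\'asz \cite{BCL} showed that the numbers
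\eqref{eq:density} determine $W$ up to measure preserving changes of
variable, so that a graph sequence has essentially only one limit.
The purpose of this paper is to give a simpler proof of their theorem.

The original proof has four stages: a measure theoretic reduction to
twin-free functions on Lebesgue spaces, a measurability lemma showing
that $W$ can be recovered from randomly chosen rows, a passage from
simple graphs to multigraphs, and a recursive coupling of the random
rows of two functions. Diaconis and Janson \cite{DJ} obtained related
criteria from the equivalence theorem of Hoover and Kallenberg for
exchangeable arrays (see \cite{Kal}). Janson \cite{Jan} gave another
proof, in terms of the cut distance. To start from densities, that
route needs the theorem of Borgs, Chayes, Lov\'asz, S\'os and
Vesztergombi \cite{BCLSV} that equal densities imply cut distance
zero (see Schrijver \cite{Sch} for a short proof). It continues with
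the coupling theorem of Bollob\'as and Riordan \cite{BR} and the
construction of pure graphons.

Our proof needs none of these results. We use the eigenfunctions of
$W$ as coordinates on $\Omega$. In these coordinates $W$ is a
diagonal bilinear form, so only the eigenvalues and the distribution
of the coordinates remain to be identified, and both can be read off
from Gram matrices. We take for granted the spectral theorem for
symmetric Hilbert--Schmidt kernels \cite{RS}, and the Weierstrass
approximation theorem, the strong law of large numbers, inner
regularity of measures and Lusin's theorem \cite{Dud}.

The ingredients have a history. Subdividing an edge and expanding in
eigenvalues is the device by which multiple edges are handled in
\cite[Section 5.2]{BCL}. The description of a kernel by the joint
distribution of its eigenfunctions goes back at least to Kallenberg
\cite{Kal}, and Lov\'asz and Szegedy \cite{LSzAut} used it to study
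automorphisms. Lei \cite{Lei} showed for trace class graphons that
this distribution is unique up to orthogonal maps, starting from the
known uniqueness theorems. Our Lemma~\ref{lem:reconstruct} is a
blockwise version of a lemma of Panchenko \cite[Section 3]{Pan}, and
its proof follows Vershik's proof \cite{Ver} of Gromov's
reconstruction theorem for metric measure spaces \cite{Gro}. What we
add is the observation that subdividing all edges {\it and loops} of
a multigraph gives exactly the data that this lemma requires. As a
result the spectral step, which is auxiliary in \cite{BCL}, makes the
other three stages unnecessary.

\section{Results}

We use the terminology of \cite{BCL}. A measure preserving map
between probability spaces is an {\it isomorphism mod $0$} if, after
a null set is deleted from each space, it becomes a bijection with a
measure preserving inverse. A {\it Lebesgue space} is a complete
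probability space that is isomorphic mod $0$ to an interval with
Lebesgue measure together with countably many atoms.

\subsection{Graphons and Their Isomorphisms}

A {\it graphon} $H=(\Omega,\cA,\pi,W)$ consists of an arbitrary
probability space and a bounded symmetric function
$W:\Omega\times\Omega\to\R$, measurable for the completion of
$\cA\times\cA$. We write $t(F,H)$ for the integral
\eqref{eq:density}, and we call $H$ {\it Lebesguian} if
$(\Omega,\cA,\pi)$ is a Lebesgue space. Distinct points $x_1,x_2$ are
{\it twins} if $W(x_1,\cdot)=W(x_2,\cdot)$ almost everywhere. If some
set of full measure contains no pair of twins, then $H$ is {\it
almost twin-free}.

For a map $\phi$ and a function $U$ of two variables, put
$U^\phi(x,y)=U(\phi(x),\phi(y))$. Let $H'=(\Omega',\cA',\pi',W')$ be
a second graphon. A {\it weak isomorphism} from $H$ to $H'$ is a
measure preserving map $\phi$ from the completion of
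$(\Omega,\cA,\pi)$ to $(\Omega',\cA',\pi')$ such that $W=(W')^\phi$
almost everywhere. We write $H\cong H'$ if this last equation holds
for some isomorphism mod $0$. Two graphons are {\it weakly
isomorphic} if both have weak isomorphisms to one and the same
graphon.

\subsection{Main Results}

The theorem to be proved is Theorem 2.1 of \cite{BCL}. It describes
the pairs of graphons for which
\begin{equation}\label{eq:equal}
t(F,H)=t(F,H')\qquad\text{for all simple graphs }F.
\end{equation}

\begin{theorem}[Borgs, Chayes and Lov\'asz]\label{thm:main}
{\rm (i)} Two almost twin-free Lebesguian graphons $H$ and $H'$
satisfy \eqref{eq:equal} if and only if $H\cong H'$.

\smallskip

{\rm (ii)} Two arbitrary graphons satisfy \eqref{eq:equal} if and
only if they are weakly isomorphic.
\end{theorem}

By the eigenvalues and eigenfunctions of $H$ we mean those of the
operator
\[
(Tf)(x)=\int_\Omega W(x,y)f(y)\,d\pi(y)
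\]
on the real Hilbert space $L^2(\pi)$. Choosing an orthonormal basis
in the eigenspace of each nonzero eigenvalue, we get a countable
family of random variables on $\Omega$, which we call an {\it
eigensystem} of $H$. Both parts of Theorem~\ref{thm:main} will be
derived from the following statement, which we prove directly.

\begin{theorem}\label{thm:eigen}
If $H$ and $H'$ satisfy \eqref{eq:equal}, then they have the same
nonzero eigenvalues with the same multiplicities. Moreover, they have
eigensystems which, indexed by these eigenvalues, have the same joint
distribution.
\end{theorem}

\subsection{Examples}

The eigensystems in Theorem~\ref{thm:eigen} cannot be chosen
arbitrarily, even in rank one.

\begin{example}
Let $W(x,y)=f(x)f(y)$, where $f$ is bounded and $\|f\|_2=1$. Then
$t(F,W)=\prod_{i\in V(F)}\int f^{\deg(i)}\,d\pi$. The two
eigensystems are $f$ and $-f$, and the theorem says that these
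products of moments determine the distribution of $f$ up to
reflection.
\end{example}

Random rows are used in \cite{BCL} to tell apart points that are
exchanged by a symmetry. Here the choice of an eigensystem does this
job.

\begin{example}
Let $\Omega$ be the unit circle in $\R^2$ with the uniform
distribution, and let $W(x,y)=x\cdot y$. Rotations preserve $W$, so
no invariant of a single point can distinguish two points. The only
nonzero eigenvalue is $1/2$, with multiplicity $2$. The eigensystems
are the maps $x\mapsto\sqrt2\,Qx$ with $Q$ orthogonal, and each of
them is injective.
\end{example}

\section{Spectral Coordinates}\label{sec:coord}

In this section we use an eigensystem to map a single graphon into a
compact space.

\subsection{Preliminaries}

We assume from now on that $W$ is $\cA\times\cA$-measurable and
$|W|\le1$, and likewise for $W'$. To arrange this, divide $W$ and
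$W'$ by a common positive constant, replace them by product
measurable versions, and symmetrize and truncate these. This does not
affect \eqref{eq:equal}, the eigensystems, or either notion of
isomorphism. It also preserves almost twin-freeness, since by
Fubini's theorem a change of $W$ on a null set changes almost every
row only on a null set.

Let $\Lambda\subseteq[-1,1]$ be the set of nonzero eigenvalues of
$T$. The spectral theorem says that $\Lambda$ is countable, that each
$\lambda\in\Lambda$ has finite multiplicity $d_\lambda$, and that for
any eigensystem $(f_{\lambda,r}:\lambda\in\Lambda,\ 1\le r\le
d_\lambda)$ we have
\begin{equation}\label{eq:spectral}
Tg=\sum_{\lambda,r}\lambda\,\langle g,f_{\lambda,r}\rangle f_{\lambda,r},
\qquad
W(x,y)=\sum_{\lambda,r}\lambda\,f_{\lambda,r}(x)f_{\lambda,r}(y),
\end{equation}
with convergence in $L^2(\pi)$ and $L^2(\pi\times\pi)$, respectively.
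This holds on every probability space.

We represent $f_{\lambda,r}$ by the everywhere defined function
$\lambda^{-1}Tf_{\lambda,r}$, so that
\begin{equation}\label{eq:pointwise}
\langle W(x,\cdot),f_{\lambda,r}\rangle=\lambda f_{\lambda,r}(x)
\qquad\text{for every }x\in\Omega.
\end{equation}
Put
$\Phi_\lambda(x)=(f_{\lambda,1}(x),\dots,f_{\lambda,d_\lambda}(x))$.
Bessel's inequality, applied to $W(x,\cdot)$, gives
\begin{equation}\label{eq:bessel}
\sum_{\lambda\in\Lambda}\lambda^2|\Phi_\lambda(x)|^2\le1
\qquad\text{for every }x\in\Omega.
\end{equation}
Hence $\Phi=(\Phi_\lambda)_{\lambda\in\Lambda}$ is a measurable map
from $\Omega$ to the compact metrizable space
\[
K=\prod_{\lambda\in\Lambda}
\bigl\{z\in\R^{d_\lambda}:\ |z|\le1/|\lambda|\bigr\},
\]
equipped with its Borel $\sigma$-algebra $\cB$. (If $\Lambda$ is
empty, then $K$ is a point.) Let $\mu$ be the distribution of $\Phi$.

\subsection{The Spectral Model}

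The next lemma rebuilds the graphon from its eigenvalues and the
measure $\mu$.

\begin{lemma}\label{lem:model}
{\rm (i)} The series
\begin{equation}\label{eq:U}
U(u,v)=\sum_{\lambda\in\Lambda}\lambda\,u_\lambda\cdot v_\lambda
\end{equation}
converges in $L^2(\mu\times\mu)$ and has a bounded symmetric Borel
version. For any such version, $\Phi$ is a weak isomorphism from $H$
to $G=(K,\cB,\mu,U)$.

\smallskip

{\rm (ii)} If $H$ is almost twin-free, then $\Phi$ is injective on a
set of full measure.
\end{lemma}

\begin{proof}
(i) The map $V\mapsto V^\Phi$ is an isometry of $L^2(\mu\times\mu)$
into $L^2(\pi\times\pi)$. It takes the partial sums of \eqref{eq:U}
to partial sums of the series for $W$ in \eqref{eq:spectral}. So
\eqref{eq:U} converges, and $U^\Phi=W$ almost everywhere. In
particular $U$ is symmetric and bounded by $1$ almost everywhere, and
we can choose a Borel version for which this holds everywhere.

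(ii) By Fubini's theorem, almost every $x$ satisfies
$W(x,\cdot)=U(\Phi(x),\Phi(\cdot))$ almost everywhere. Two distinct
such points with the same image under $\Phi$ are twins.
\end{proof}

\section{Gram Matrices}

It remains to recover the eigenvalues and $\mu$ from the densities.
The vector $\Phi_\lambda(x)$ depends on the choice of a basis, but
the inner product
\[
P_\lambda(x,y)=\Phi_\lambda(x)\cdot\Phi_\lambda(y)
\]
does not, so we recover these inner products first. For nonzero
$\lambda\notin\Lambda$ we put $P_\lambda=0$ and $d_\lambda=0$.
Throughout, $X_1,X_2,\dots$ are independent points of $\Omega$ with
distribution $\pi$, and primes denote the corresponding objects for
$H'$.

\subsection{Paths and Projections}

For $k\ge3$, consider the density of paths of length $k$ with
prescribed endpoints,
\[
W_k(x,y)=\int_{\Omega^{k-1}}W(x,z_1)W(z_1,z_2)\cdots W(z_{k-1},y)
\,d\pi(z_1)\cdots d\pi(z_{k-1}).
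\]
The first formula in \eqref{eq:spectral} and \eqref{eq:pointwise}
show that
\begin{equation}\label{eq:path}
W_k(x,y)=\bigl\langle W(x,\cdot),\,T^{k-2}W(y,\cdot)\bigr\rangle
=\sum_{s\in\Lambda}s^kP_s(x,y).
\end{equation}
This identity holds for {\it every} pair $x,y$, including $x=y$.

\begin{lemma}\label{lem:gram}
If $H$ and $H'$ satisfy \eqref{eq:equal}, then the random arrays
\[
\bigl(P_\lambda(X_i,X_j)\bigr)\quad\text{and}\quad
\bigl(P'_\lambda(X'_i,X'_j)\bigr)
\qquad(\lambda\in\Lambda\cup\Lambda',\ i,j\in\N)
\]
have the same distribution.
\end{lemma}

\begin{proof}
Take finitely many triples $(k_e,i_e,j_e)$ with $k_e\ge3$, allowing
repetitions and allowing $i_e=j_e$. By Fubini's theorem,
\[
\E\prod_e W_{k_e}(X_{i_e},X_{j_e})=t(F,H),
\]
where $F$ is obtained by joining the nodes $i_e$ and $j_e$, for each
$e$, by a path of length $k_e$ with new inner nodes. If $i_e=j_e$,
this path is a cycle. Since every $k_e\ge3$, the graph $F$ is simple.
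So the arrays $(W_k(X_i,X_j))$ and $(W'_k(X'_i,X'_j))$, indexed by
$k\ge3$ and $i,j\in\N$, have the same mixed moments. Their entries
lie in $[-1,1]$, and polynomials are uniformly dense among the
continuous functions on a cube. Hence these two arrays have the same
distribution.

Now let $\lambda\in\Lambda\cup\Lambda'$, and consider the polynomials
\[
p_n(s)=\Bigl(\frac s\lambda\Bigr)^3
\Bigl(1-\frac{(s-\lambda)^2}{4}\Bigr)^n
=\sum_{k\ge3}c_{n,k}\,s^k.
\]
On $[-1,1]$ we have $|p_n(s)|\le s^2/|\lambda|^3$, and $p_n$ tends
pointwise to the indicator function of $\{\lambda\}$. Moreover,
$\sum_s s^2|P_s(x,y)|\le1$ by \eqref{eq:bessel} and the
Cauchy--Schwarz inequality. So \eqref{eq:path} and dominated
convergence give, for all $x$ and $y$,
\[
\sum_{k\ge3}c_{n,k}W_k(x,y)=\sum_{s\in\Lambda}p_n(s)P_s(x,y)
\longrightarrow P_\lambda(x,y)\qquad(n\to\infty).
\]
The same holds for $H'$, with the same coefficients $c_{n,k}$. Thus
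the two arrays in the lemma are obtained from two equally distributed
arrays by the same measurable operation.
\end{proof}

\subsection{Reconstruction of the Measure}

To a sequence ${\bf u}=(u^1,u^2,\dots)$ of points of $K$ we assign
its family of Gram matrices,
\[
\Gamma({\bf u})=\bigl(u^i_\lambda\cdot u^j_\lambda:\
\lambda\in\Lambda,\ i,j\in\N\bigr).
\]
The map $\Gamma$ is continuous in the product topologies. By a {\it
rotation} of $K$ we mean a homeomorphism of the form
$Q(u)=(Q_\lambda u_\lambda)_{\lambda\in\Lambda}$, where each
$Q_\lambda$ is an orthogonal $d_\lambda\times d_\lambda$ matrix (of
either determinant).

\begin{lemma}\label{lem:reconstruct}
Let $\mu$ and $\mu'$ be Borel probability measures on $K$. If
$\Gamma$ has the same distribution under $\mu^\N$ and $(\mu')^\N$,
then some rotation carries $\mu$ to $\mu'$.
\end{lemma}

\begin{proof}
Call ${\bf u}$ {\it $\mu$-typical} if $\frac1n\sum_{i\le
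n}h(u^i)\to\int h\,d\mu$ for every continuous function $h$ on $K$. It
suffices to check a countable dense set of functions $h$. So by the
law of large numbers, the $\mu$-typical sequences form a Borel set of
$\mu^\N$-measure $1$. By inner regularity, this set has a compact
subset $C$ with $\mu^\N(C)>0$. The set $\Gamma(C)$ is compact, hence
Borel, and
\[
(\mu')^\N\{\Gamma\in\Gamma(C)\}=\mu^\N\{\Gamma\in\Gamma(C)\}
\ge\mu^\N(C)>0.
\]
Therefore some $\mu'$-typical sequence ${\bf v}$ satisfies
$\Gamma({\bf v})=\Gamma({\bf u})$ for some ${\bf u}\in C$.

For each $\lambda$, equality of the Gram matrices gives $|\sum_i
a_iu^i_\lambda|=|\sum_i a_iv^i_\lambda|$ for all finite linear
combinations. So $u^i_\lambda\mapsto v^i_\lambda$ defines a linear
isometry between two subspaces of $\R^{d_\lambda}$, which extends to
an orthogonal map $Q_\lambda$. The resulting rotation $Q$ satisfies
$Q(u^i)=v^i$ for all $i$. For every continuous $h$ we get
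\[
\int h\circ Q\,d\mu=\lim_{n\to\infty}\frac1n\sum_{i\le n}h(Q(u^i))
=\lim_{n\to\infty}\frac1n\sum_{i\le n}h(v^i)=\int h\,d\mu',
\]
so $Q$ carries $\mu$ to $\mu'$.
\end{proof}

\subsection{Proofs of the Theorems}

\noindent{\bf Proof of Theorem \ref{thm:eigen}.} Start with any
eigensystems $\Phi$ and $\Phi'$. Since
$d_\lambda=\E P_\lambda(X_1,X_1)$, Lemma~\ref{lem:gram} gives
$d_\lambda=d'_\lambda$ for all $\lambda\ne0$. Hence
$\Lambda=\Lambda'$ and $K=K'$. The same lemma now says that
$\Gamma(\Phi(X_1),\Phi(X_2),\dots)$ and
$\Gamma(\Phi'(X'_1),\Phi'(X'_2),\dots)$ have the same distribution.
By Lemma~\ref{lem:reconstruct}, there is a rotation $Q$ such that
$Q\circ\Phi$ has the same distribution as $\Phi'$. Applying $Q$ only
changes the orthonormal basis in each eigenspace, so $Q\circ\Phi$ is
again an eigensystem of $H$.\hfill$\square$\medskip

\noindent{\bf Proof of Theorem \ref{thm:main}.} The integral
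\eqref{eq:density} does not change when $W$ is pulled back by a
measure preserving map or modified on a null set. This gives the
``if'' direction of both parts.

Conversely, assume \eqref{eq:equal}, and take the eigensystems $\Phi$
and $\Phi'$ provided by Theorem~\ref{thm:eigen}. Then the space
$(K,\cB,\mu)$ and the series \eqref{eq:U} are the same for $H$ and
$H'$. By Lemma~\ref{lem:model}(i), $\Phi$ and $\Phi'$ are weak
isomorphisms to the same graphon $G$. This proves (ii).

Suppose in addition that $H$ and $H'$ are almost twin-free and
Lebesguian. By Lemma~\ref{lem:model}(ii), $\Phi$ and $\Phi'$ are
injective on sets of full measure. By a standard property of Lebesgue
spaces (Lemma~\ref{lem:injective} below), both are then isomorphisms
mod $0$ onto the completion of $(K,\cB,\mu)$. So
$\phi=(\Phi')^{-1}\circ\Phi$, extended arbitrarily over a null set,
is an isomorphism mod $0$ from $\Omega$ to $\Omega'$. Almost
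everywhere we have
\[
(W')^\phi=U^{\Phi'\circ\phi}=U^\Phi=W,
\]
which proves (i).\hfill$\square$

\section{Appendix: Injective Maps of Lebesgue Spaces}

The following classical fact (see Rohlin \cite[Section 2.5]{Roh}) was
used only for part (i) of Theorem~\ref{thm:main}. It is quoted in
\cite{BCL} as well; we include a proof for completeness.

\begin{lemma}\label{lem:injective}
Let $\Phi$ be a measurable map from a Lebesgue space
$(\Omega,\cA,\pi)$ to a compact metric space $K$ with Borel
$\sigma$-algebra $\cB$, and let $\mu$ be its distribution. If $\Phi$
is injective on a set of full measure, then it is an isomorphism mod
$0$ onto the completion of $(K,\cB,\mu)$.
\end{lemma}

\begin{proof}
After deleting a null set, we may assume that $\Phi$ is injective,
and that $\Omega$ is a set of full measure for a completed Borel
probability measure $\pi$ on $\R$. Lusin's theorem gives compact sets
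$C_n\subseteq\Omega$ with $\pi(C_n)\to1$ such that the restriction of
$\Phi$ to each $C_n$ is continuous. Being injective, this restriction
is a homeomorphism onto the compact set $\Phi(C_n)$.

Let $C=\bigcup_nC_n$. Then $\Phi$ is a bijection between the Borel
sets $C$ and $\Phi(C)$, and it preserves Borel sets in both
directions. For a Borel set $B\subseteq C$, injectivity gives
\[
\mu(\Phi(B))=\pi\bigl(\Phi^{-1}(\Phi(B))\bigr)=\pi(B).
\]
In particular $\mu(\Phi(C))=\pi(C)=1$. So this bijection and its
inverse preserve the measures of Borel sets, and therefore also the
completed measures.
\end{proof}

\end{document}
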